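\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Density bounds by a change of variables]{Density bounds for Gaussian
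rough differential equations by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main results of Gess, Ouyang and Tindel on
elliptic differential equations driven by Gaussian rough paths: the
sub-Gaussian upper bound on the density and the Varadhan estimate. Malliavin
calculus is not used. We shift the noise along one monotone Cameron--Martin
path, on a time interval where the equation is almost linear, and change
variables in $\R^d$. The argument needs no non-determinism assumption, improves
the prefactor, and gives a form of the upper bound which is uniform for small
times.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Consider the $\R^n$-valued solution of
\begin{equation}\label{eq:rde}
Z_t=z+\int_0^tV_0(Z_s)\,ds+\sum_{i=1}^d\int_0^tV_i(Z_s)\,dX^i_s,
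\qquad t\in[0,T],
\end{equation}
where $X$ is a centered Gaussian process and the vector fields are elliptic. If
$X$ is a Brownian motion, the density $p_t$ of $Z_t$ is a heat kernel and can
be estimated through a parabolic equation. For other drivers, \eqref{eq:rde} is
solved by rough paths theory and $p_t$ is usually studied by Malliavin
calculus. This has led to existence and smoothness of the density
\cite{CF,CHLT} and, for fractional Brownian motion, to upper bounds \cite{BNOT}
and Varadhan estimates \cite{BOZ}.

Gess, Ouyang and Tindel \cite{GOT} extended the last two results to a general
class of Gaussian processes. Their proof integrates by parts $n$ times on
Wiener space. It therefore calls for moments of higher Malliavin derivatives
\cite{In}, moments of the Jacobian \cite{CLL}, and negative moments of the
Malliavin matrix, which they obtain from an interpolation inequality of
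\cite{CHLT}. Their Varadhan estimate also uses distributions on Wiener space
and a large deviation principle for rough paths.

In this article both theorems, \cite[Theorems 3.4 and 4.8]{GOT}, are proved
without these tools. We quote only the basic theory of Gaussian rough
differential equations, the Cameron--Martin formula and Borell's inequality.
The proof rests on two observations.

\smallskip\noindent
\emph{(i)} The sign conditions imposed in \cite{GOT} on the covariance $R$ make
$k=R(ds,t)$ a positive measure. They also imply that the distribution function
of $k$, restricted to any interval $I$, is a Cameron--Martin path. If the noise
is small on $I$, shifting it along this monotone path moves the solution at the
end of $I$ in an almost linear way. This produces a bounded density.

\smallskip\noindent
\emph{(ii)} Suppose that $[0,t]$ splits into $M$ intervals on which the noise
is small. Then it is also small on one of $M$ \emph{deterministic} intervals of
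equal $k$-mass, by the pigeonhole principle. Working on that interval costs a
factor $e^{CM}$, which Gaussian isoperimetry absorbs.

\smallskip
The result is Theorem \ref{thm:upper}, which sharpens the bound of \cite{GOT}
under weaker hypotheses. The original inequality is recovered in Corollary
\ref{cor:GOT}. Its constants cannot in general be uniform as
$(t,y)\to(0,z)$, as Remark \ref{rmk:uniform} shows, whereas those of Theorem
\ref{thm:upper} are.

Several ingredients are borrowed. Studying a law by a change of variables along
finitely many directions is the stratification method of Davydov and Lifshits
\cite{DLS}. Finite dimensional Cameron--Martin shifts are also a classical
route to lower bounds and positivity \cite{BL,HM}; see \cite[Lemma A.3]{Ch} for
a recent averaged form. The control of the number $M$ by Borell's inequality is
due to Cass, Litterer and Lyons \cite{CLL}, see also \cite{FR}. The use of
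isoperimetry for large deviation upper bounds is explained in \cite{Le}. The
two elementary inequalities \eqref{eq:matrix} come from \cite{CHLT,GOT} and
\cite{FGGR} respectively. What seems to be new is the use of the first of them,
by duality, to produce localized monotone shifts, together with the pigeonhole
argument.

Section \ref{sec:prelim} lists the quoted results and constructs the shifts.
The upper bound is proved in Section \ref{sec:upper} and the Varadhan estimate
in Section \ref{sec:varadhan}. Section \ref{sec:applications} contains two
examples.

\smallskip\noindent
\textbf{Notations:} We write $|\cdot|$ for Euclidean norms and for Lebesgue
measure, $U(y,r)$ for a closed ball, and $\nu_r$ for the uniform probability on
$U(0,r)\subset\R^d$. Unless otherwise stated, $c,C$ are positive constants
which depend only on $n,d,T$, the exponents $\rho,p$ below, the vector fields,
and an upper bound for the number $\kappa_T$ of \eqref{eq:kappa}. Further
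dependence is shown by a subscript. The density of an absolutely continuous
random vector $Y$ always means the version
\begin{equation}\label{eq:version}
y\longmapsto\limsup_{r\downarrow0}\frac{\PP(Y\in U(y,r))}{|U(y,r)|}.
\end{equation}
It equals the continuous version at every point whenever there is one. Our
estimates thus apply pointwise to the smooth densities considered in
\cite{GOT}. Smoothness itself is neither used nor reproved.

\section{Preliminary material}\label{sec:prelim}

Throughout the paper $V_0,\dots,V_d$ belong to $C_b^4(\R^n;\R^n)$, and $V$ is
the $n\times d$ matrix with columns $V_1,\dots,V_d$. We fix a time $t\in(0,T]$
and exponents
\[
\rho\in[1,2),\qquad p\in(2\rho,4),\qquad
q=\frac{2\rho}{\rho+1}\in\Big[1,\frac43\Big).
\]
Note that $1/p+1/q>1$ and $2/q=1+1/\rho$. All paths are continuous and indexed
by $[0,t]$.

\subsection{Preliminaries on rough paths}

Let $\bx$ be a geometric $p$-rough path over $\R^d$, that is, a limit in
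$p$-variation of lifts of smooth paths. We denote by $\|\bx\|_{p;I}$ its
homogeneous $p$-variation norm on an interval $I$, and by $\eps\bx$ its
dilation. The $q$-variation of an ordinary path $h$ is $\|h\|_{q;I}$. The
interval is omitted when $I=[0,t]$. Both $\|\bx\|^p_{p;I}$ and $\|h\|^q_{q;I}$
are controls: they are superadditive, continuous in the endpoints of $I$, and
zero when $I$ is a point. Set
\[
w_{\bx}(I)=|I|+\|\bx\|_{p;I}.
\]
The deterministic facts we need are the following.

\begin{proposition}\label{prop:rough}
Let $\bx$ be a geometric $p$-rough path and $h$ a path of finite $q$-variation.

\noindent\emph{(i)}
Young integration defines a translated geometric rough path $\bx+h$. It is
continuous in $\bx$, and it is the lift of $x+h$ if $\bx$ is the lift of a
smooth path $x$. It has the same increments as $\bx$ on intervals where $h$ is
constant. Moreover $(\bx+h)+h'=\bx+(h+h')$, $\eps(\bx+h)=\eps\bx+\eps h$, and
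\begin{equation}\label{eq:translation}
\|\bx+h\|_{p;I}\le C\big(\|\bx\|_{p;I}+\|h\|_{q;I}\big).
\end{equation}

\noindent\emph{(ii)}
The equation $dy=V_0(y)\,ds+V(y)\,d\bx$ has a unique solution flow
$\Phi^{\bx}_{u,v}:\R^n\to\R^n$, $u\le v$. It extends the flow of the Young
equation, is continuous in $\bx$, and depends only on the increments of $\bx$
in $I=[u,v]$. If $w_{\bx}(I)\le1$, then
\begin{equation}\label{eq:flow}
\|\Phi^{\bx}_{u,v}-\id\|_\infty+\Lip(\Phi^{\bx}_{u,v}-\id)\le C\,w_{\bx}(I).
\end{equation}

\noindent\emph{(iii)}
Write $\Phi(\bx)=\Phi^{\bx}_{0,t}(z)$. If $\|\bx\|_p\le L$ and $\|h\|_q\le L$,
then
\begin{equation}\label{eq:lipschitz}
|\Phi(\bx+h)-\Phi(h)|\le C_L\|\bx\|_p .
\end{equation}
\end{proposition}

For (i) see \cite[Section 9.4]{FV} and \cite[Lemma 3.1]{CLL}. Items (ii) and
(iii) are Lyons' theorem on existence, uniqueness and local Lipschitz
dependence \cite[Theorems 10.14 and 10.26]{FV}, with time treated as one more
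coordinate of the driver. In (iii), the inhomogeneous distance between the two
drivers is at most $C_L\|\bx\|_p$ by Young's inequality, since each term in the
difference of their iterated integrals contains $\bx$.

\subsection{Monotone Cameron--Martin paths}

Let $X$ be a continuous centered Gaussian process in $\R^d$ with $X_0=0$ and
i.i.d.\ components of covariance $R$. For $I=[u,v]$ and a path $h$ we write
$h(I)=h_v-h_u$, and we put $R(I,J)=\EE[X^1(I)X^1(J)]$. Define
\begin{equation}\label{eq:kappa}
\sigma_t^2=R(t,t),\qquad
\kappa_t^2=\sup\bigg(\sum_i\Big(\sum_j|R(J_i,J'_j)|\Big)^\rho\bigg)^{1/\rho},
\end{equation}
the supremum being over pairs of partitions $(J_i)$, $(J'_j)$ of $[0,t]$. Thus
$\kappa_t^2$ is the mixed $(1,\rho)$-variation of $R$. It is nondecreasing in
$t$, and $\sigma_t\le\kappa_t$. We keep two of the three assumptions made on
$X$ in \cite{GOT}.

\begin{hypothesis}\label{hyp:X}
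\emph{(i)} $\kappa_T<\infty$.

\noindent\emph{(ii)} For intervals $I,J\subset[0,T]$, one has $R(I,J)\le0$ if
their interiors are disjoint, and $R(I,J)\ge0$ if $I\subset J$.
\end{hypothesis}

In \cite{GOT} the intervals in (ii) have distinct endpoints, which is
equivalent by continuity of $R$. The third assumption there is a
non-determinism condition. We only use its consequence $\sigma_t>0$.

By (ii) and the continuity of $R$, the formula
\[
k(I)=R(I,[0,t])
\]
defines a positive measure on $[0,t]$ with no atoms and total mass
$\sigma_t^2$.

The Cameron--Martin space $\ch_1$ of $X^1$ on $[0,t]$ consists of the paths
$h_s=\EE[\hat hX^1_s]$, with $\hat h$ in the closed linear span of
$(X^1_s)_{s\le t}$ and $\|h\|_{\ch_1}=\|\hat h\|_{L^2}$. By the Riesz
representation theorem, a path with $h_0=0$ lies in $\ch_1$ and has norm at
most $a$ if and only if
\begin{equation}\label{eq:dual}
\Big(\sum_if_i\,h(J_i)\Big)^2\le a^2\sum_{i,j}f_if_jR(J_i,J_j)
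\end{equation}
for all partitions $(J_i)$ of $[0,t]$ and all real $f_i$. The Cameron--Martin
space of $X$ is $\ch=\ch_1^d$, and $\hat h$ again denotes the Gaussian variable
attached to $h\in\ch$.

\begin{definition}
A \emph{ramp} over $I=[u,v]$ is a continuous nondecreasing function on $[0,t]$
which equals $0$ on $[0,u]$ and $1$ on $[v,t]$.
\end{definition}

The first item of the next lemma provides our shifts. The second is
\cite[Theorem 1.1]{FGGR}, whose short proof we repeat.

\begin{lemma}\label{lem:CM}
Assume Hypothesis \ref{hyp:X}.

\noindent\emph{(i)} If $k(I)>0$, the ramp $\ell_I(s)=k([0,s]\cap I)/k(I)$
belongs to $\ch_1$, and $\|\ell_I\|_{\ch_1}\le k(I)^{-1/2}$.

\noindent\emph{(ii)} Every $h\in\ch$ satisfies
$\|h\|_q\le\sqrt d\,\kappa_t\|h\|_\ch$.
\end{lemma}

\begin{proof}
Given a partition, put $R_{ij}=R(J_i,J_j)$. Then $R_{ij}\le0$ for $i\ne j$, and
$\sum_jR_{ij}=k(J_i)$. Applying $2|f_if_j|\le f_i^2+f_j^2$ to the off-diagonal
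terms, we get
\begin{equation}\label{eq:matrix}
\sum_if_i^2\,k(J_i)\le\sum_{i,j}f_if_jR_{ij}\le\sum_if_i^2\sum_j|R_{ij}|.
\end{equation}
To check \eqref{eq:dual} for $\ell_I$, we may refine the partition so that it
contains the endpoints of $I$. The Cauchy--Schwarz inequality then gives
\[
\Big(\sum_if_i\,\ell_I(J_i)\Big)^2
=\frac1{k(I)^2}\Big(\sum_{J_i\subset I}f_i\,k(J_i)\Big)^2
\le\frac1{k(I)}\sum_if_i^2\,k(J_i),
\]
and (i) follows from the left inequality in \eqref{eq:matrix}.

The conjugate exponents of $q$ and $\rho$ satisfy $q'=2\rho'$. By H\"older's
inequality, the right side of \eqref{eq:matrix} is at most
$\kappa_t^2\|f\|_{\ell^{q'}}^2$. Hence \eqref{eq:dual} and the duality of
$\ell^q$ and $\ell^{q'}$ give $\|h\|_q\le\kappa_t\|h\|_{\ch_1}$ for
$h\in\ch_1$. Summing over the components proves (ii).
\end{proof}

For $\ell\in\ch_1$ and $\xi\in\R^d$, the path $\xi\ell\in\ch$ has norm
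$|\xi|\,\|\ell\|_{\ch_1}$. The Gaussian variable attached to it is
$\xi\cdot N_\ell$, where $N_\ell$ is a centered Gaussian vector in $\R^d$ with
covariance $\|\ell\|_{\ch_1}^2\id$.

\subsection{Wiener space}

We realize $X$ as the coordinate process on the space $\Omega$ of paths
starting at $0$, with the uniform norm. Let $\ck$ be the closed unit ball of
$\ch$, which is compact in $\Omega$.

\begin{proposition}\label{prop:gauss}
Assume Hypothesis \ref{hyp:X}.

\noindent\emph{(i)} The process $X$ has a canonical lift $\bX$ to a geometric
$p$-rough path, and $\EE\|\bX\|_p\le C\kappa_t$. For almost every $\omega$,
\begin{equation}\label{eq:shift}
\bX(\omega+h)=\bX(\omega)+h\qquad\text{for all }h\in\ch.
\end{equation}

\noindent\emph{(ii)} For every Borel set $E\subset\Omega$ and $h\in\ch$,
\begin{equation}\label{eq:CM}
\PP(E)=\EE\big[\mathbf 1_E(X+h)\exp\big(-\hat h-\tfrac12\|h\|_\ch^2\big)\big].
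\end{equation}

\noindent\emph{(iii)} If $G\subset\Omega$ is compact and $\PP(G)\ge1/2$, then
\begin{equation}\label{eq:borell}
\PP(X\notin G+a\ck)\le e^{-a^2/2}\qquad\text{for all }a\ge0.
\end{equation}
\end{proposition}

The first sentence of (i) is \cite[Theorem 15.33]{FV} applied to $X/\kappa_t$,
whose covariance has $\rho$-variation at most $1$; see also
\cite[Section 3]{FR}. Identity \eqref{eq:shift} is \cite[Lemma 15.58]{FV},
which applies thanks to Lemma \ref{lem:CM}(ii). Items (ii) and (iii) are the
Cameron--Martin formula and Borell's inequality \cite[Chapter 4]{Le}. The
solution of \eqref{eq:rde} is $Z_t=\Phi(\bX)$.

\section{Upper bounds for the density}\label{sec:upper}

From now on the vector fields are uniformly elliptic.

\begin{hypothesis}\label{hyp:elliptic}
There is $\lambda>0$ such that $V(y)V(y)^*\ge\lambda\,\id$ for all $y\in\R^n$.
\end{hypothesis}

Let $\bar z_t=\Phi(0)$ be the solution of \eqref{eq:rde} without noise, so that
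$|\bar z_t-z|\le t\|V_0\|_\infty$. For $s\ge0$ put
$\psi(s)=\min(s^2,s^{1+1/\rho})$.

\begin{theorem}\label{thm:upper}
Assume Hypotheses \ref{hyp:X} and \ref{hyp:elliptic}. For every $t\in(0,T]$
with $\sigma_t>0$, the random vector $Z_t$ has a density, and
\begin{equation}\label{eq:upper}
p_t(y)\le\frac{C}{\sigma_t^n}
\exp\bigg(-\frac{\psi(|y-\bar z_t|)}{C\kappa_t^2}\bigg)
\qquad\text{for all }y\in\R^n.
\end{equation}
The constant $C$ does not depend on $t$, $y$ or $z$.
\end{theorem}

Let us first deduce \cite[Theorem 3.4]{GOT}, which is expressed through
$\eta_t=\kappa_t^2/\sigma_t^2\ge1$.

\begin{corollary}\label{cor:GOT}
Assume in addition that $\sigma_t>0$ for all $t\in(0,T]$. For each such $t$
there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:GOT}
p_t(y)\le\frac{c_1\eta_t^{n(n+2)}}{\kappa_t^n}
\exp\bigg(-\frac{|y-z|^{1+1/\rho}}{c_2\kappa_t^2}\bigg)
\qquad\text{for all }y\in\R^n.
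\end{equation}
Given any $r_0>0$, the same constants serve for all $(t,y)$ with
$t+|y-z|\ge r_0$. They serve for all $(t,y)$ if
\begin{equation}\label{eq:condition}
\rho=1\qquad\text{and}\qquad\sup_{0<t\le T}|\bar z_t-z|/\kappa_t<\infty.
\end{equation}
\end{corollary}

\begin{proof}
We have
$\sigma_t^{-n}=\eta_t^{n/2}\kappa_t^{-n}\le\eta_t^{n(n+2)}\kappa_t^{-n}$, so
only the exponentials need comparing. Put $s=|y-\bar z_t|$ and
$\gamma=1+1/\rho$, and suppose that $t+|y-z|\ge r_0$. Choose
$0<t_0\le\min(T,r_0/2)$ with $t_0\|V_0\|_\infty\le r_0/4$. If $t\le t_0$, then
$s\ge|y-z|/2\ge r_0/4$, hence $\psi(s)\ge c_{r_0}|y-z|^\gamma$. If $t\ge t_0$,
we use $\psi(s)\ge s^\gamma-1\ge\frac12|y-z|^\gamma-C$ and include
$\exp(C/\kappa_{t_0}^2)$ in $c_1$. The choice $r_0=t$ gives the first
assertion. The last one follows from $s^2\ge\frac12|y-z|^2-|\bar z_t-z|^2$.
\end{proof}

\begin{remark}\label{rmk:uniform}
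The statement in \cite{GOT} can also be read as claiming that $c_1,c_2$ never
depend on $(t,y)$. That claim is false. In fact, when $\eta$ is bounded, as in
all the examples of \cite{GOT}, condition \eqref{eq:condition} is necessary
for it. In this case $\kappa_t\to0$ as $t\to0$, and integrating \eqref{eq:GOT}
in $y$ gives $1\le C'\kappa_t^{(q-1)n}$ with $C'$ independent of $t$. This
forces $q=1$, that is $\rho=1$. Then \eqref{eq:GOT} and \eqref{eq:upper} place
more than half of the law of $Z_t$ within distance $O(\kappa_t)$ of $z$ and of
$\bar z_t$ respectively, so that $|\bar z_t-z|=O(\kappa_t)$. In particular,
fully uniform constants in \eqref{eq:GOT} are impossible for fractional
Brownian motion with $H<1/2$ and $\rho=1/(2H)$.
\end{remark}

We now prove Theorem \ref{thm:upper}, and write $\sigma=\sigma_t$ and
$\kappa=\kappa_t$.

\subsection{Global strategy}

By Proposition \ref{prop:gauss}(i), Markov's inequality and inner regularity,
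there is a compact set $G\subset\Omega$ with $\PP(G)\ge1/2$, on which
$\|\bX\|_p\le C\kappa$ and \eqref{eq:shift} holds. Set
\[
G_a=G+a\ck\quad\text{for }a\ge0,\qquad G_a=\emptyset\quad\text{for }a<0.
\]
These sets are compact and increase with $a$. Since translations compose,
\eqref{eq:shift} holds at every point of every $G_a$. We shall show that $Z_t$
stays near $\bar z_t$ on $G_a$ (Proposition \ref{prop:tail}), while the
complement of $G_a$ contributes roughly $\sigma^{-n}e^{-a^2/2}$ at most to the
density (Proposition \ref{prop:main}).

\subsection{A pathwise change of variables}

We begin with the effect of a ramp on an interval where the driver is small.

\begin{lemma}\label{lem:local}
There is a constant $\delta\in(0,1]$ such that the following holds whenever
$I=[u,v]$ and $w_{\bx}(I)\le\delta$.

\noindent\emph{(i)} The map $\Phi^{\bx}_{u,v}$ moves points by at most $1$. It
is a bijection of $\R^n$, and both it and its inverse are $2$-Lipschitz.

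\noindent\emph{(ii)} Let $\ell$ be a ramp over $I$, let $\zeta\in\R^n$, and set
$\phi(\xi)=\Phi^{\bx+\xi\ell}_{u,v}(\zeta)$. Then
$\xi\mapsto\phi(\xi)-V(\zeta)\xi$ is $\frac12\sqrt\lambda$-Lipschitz on
$U(0,\delta)\subset\R^d$.
\end{lemma}

\begin{proof}
For small $\delta$ the right side of \eqref{eq:flow} is at most $1/2$, which
gives (i).

By continuity in $\bx$, it suffices to prove (ii) when $\bx$ is the lift of a
smooth path and $w_{\bx}(I)\le2\delta$. The driver $\bx+\xi\ell$ then has
bounded variation, and variation of constants gives
\[
D\phi(\xi)=\int_u^vD\Phi^{\bx+\xi\ell}_{s,v}(y_s)\,V(y_s)\,d\ell_s,
\qquad y_s=\Phi^{\bx+\xi\ell}_{u,s}(\zeta).
\]
Since $\|\xi\ell\|_{q;I}=|\xi|\le\delta$, inequality \eqref{eq:translation}
yields $w_{\bx+\xi\ell}(I)\le C\delta$. For small $\delta$, \eqref{eq:flow}
then shows that the integrand is within $C\delta$ of $V(\zeta)$. As $d\ell$ is
a probability measure on $I$, the same is true of $D\phi(\xi)$. It remains to
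take $C\delta\le\frac12\sqrt\lambda$.
\end{proof}

We fix this $\delta$ and call $I$ \emph{calm} for $\bx$ if
$w_{\bx}(I)\le\delta$. A subinterval of a calm interval is calm.

\begin{proposition}\label{prop:volume}
Suppose that $[0,t]$ has a partition into at most $M$ intervals which are calm
for $\bx$. Let $\ell$ be a ramp over any calm interval, let $0<r\le\delta$, and
set $F(\xi)=\Phi(\bx+\xi\ell)$. For Borel sets $B\subset\R^n$,
\begin{align}
\nu_r(F\in B)&\le C\,2^{nM}r^{-n}|B|,\label{eq:vol-upper}\\
\nu_r(F\in B)&\ge c\,2^{-nM}r^{-n}|B|
\qquad\text{if }B\subset U\big(F(0),2^{-M-2}\sqrt\lambda\,r\big).
\label{eq:vol-lower}
\end{align}
\end{proposition}

\begin{proof}
Let $[u,v]$ be the interval of the ramp. The shift does not change the
increments of $\bx$ before $u$ or after $v$. Hence
$F=\Phi^{\bx}_{v,t}\circ\phi$, where $\phi$ is as in Lemma \ref{lem:local}(ii)
with $\zeta=\Phi^{\bx}_{0,u}(z)$. By Lemma \ref{lem:local}(i),
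$\Phi^{\bx}_{v,t}$ and its inverse are $2^M$-Lipschitz. So
$B'=(\Phi^{\bx}_{v,t})^{-1}(B)$ satisfies
\[
2^{-nM}|B|\le|B'|\le2^{nM}|B|,
\]
and $B'\subset U(\phi(0),\frac14\sqrt\lambda\,r)$ in the situation of
\eqref{eq:vol-lower}. We have to measure the set
$S=\{\xi\in U(0,r):\phi(\xi)\in B'\}$.

Let $\pi$ be the orthogonal projection onto $\ker V(\zeta)\simeq\R^{d-n}$.
Define two maps with values in $\R^n\times\R^{d-n}$ by
\[
\Theta(\xi)=\big(\phi(\xi),\sqrt\lambda\,\pi\xi\big),\qquad
A\xi=\big(V(\zeta)\xi,\sqrt\lambda\,\pi\xi\big).
\]
By ellipticity $\sqrt\lambda\,|\xi|\le|A\xi|\le C|\xi|$, while $\Theta-A$ is
$\frac12\sqrt\lambda$-Lipschitz on $U(0,r)$. Thus $\Theta$ is bi-Lipschitz on
this ball, and $c|S|\le|\Theta(S)|\le C|S|$. Since
$\Theta(S)\subset B'\times U(0,\sqrt\lambda\,r)$, we get
$|S|\le Cr^{d-n}|B'|$, which gives \eqref{eq:vol-upper}.

If $|b-\Theta(0)|\le\frac12\sqrt\lambda\,r$, then
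$\xi\mapsto\xi+A^{-1}(b-\Theta(\xi))$ is a $\frac12$-contraction of $U(0,r)$
into itself, and its fixed point solves $\Theta(\xi)=b$. In the situation of
\eqref{eq:vol-lower} we therefore have
$\Theta(S)\supset B'\times U(0,\frac14\sqrt\lambda\,r)$, and
$|S|\ge cr^{d-n}|B'|$.
\end{proof}

\subsection{Tail estimates}

Next we count calm intervals, following the idea of \cite{CLL}.

\begin{lemma}\label{lem:count}
There is a constant $\alpha>0$ such that $I$ is calm for $\bx+h$ whenever
\[
\varpi(I):=|I|+\|\bx\|_{p;I}^p+\|h\|_{q;I}^q\le\alpha .
\]
Moreover, $[0,t]$ has a partition into at most $1+\varpi([0,t])/\alpha$ such
intervals.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:translation}. For the second, start at
$0$ and begin a new interval each time the control $\varpi$ reaches $\alpha$.
By superadditivity this happens at most $\varpi([0,t])/\alpha$ times.
\end{proof}

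\begin{proposition}\label{prop:tail}
Let $a\ge0$ and $\omega\in G_a$. Then $[0,t]$ has a partition into at most
$C(1+(\kappa a)^q)$ intervals which are calm for $\bX(\omega)$. If $a\ge1$,
then, for a constant $C_*$,
\begin{equation}\label{eq:displacement}
|Z_t(\omega)-\bar z_t|\le C_*\max\big(\kappa a,(\kappa a)^q\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega=g+h$ with $g\in G$ and $\|h\|_\ch\le a$. Then
$\bX(\omega)=\bX(g)+h$, where $\|\bX(g)\|_p\le C\kappa$ and, by Lemma
\ref{lem:CM}(ii), $\|h\|_q\le C\kappa a$. Lemma \ref{lem:count} gives the first
claim.

Let $a\ge1$. If $\kappa a\le1$, then $\|\bX(\omega)\|_p\le C\kappa a\le C$ by
\eqref{eq:translation}, and \eqref{eq:lipschitz} with zero translation gives
\eqref{eq:displacement}. If $\kappa a\ge1$, we use the first claim. The
solution moves by at most $1$ across each calm interval, so
$|Z_t(\omega)-z|\le C(\kappa a)^q$, while $|\bar z_t-z|\le C$.
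\end{proof}

\subsection{Averaging over the shifts}

The following estimate is the core of both theorems.

\begin{proposition}\label{prop:main}
For all Borel sets $B\subset\R^n$, $a\ge0$ and $\beta\in(0,1)$,
\begin{equation}\label{eq:main}
\PP(Z_t\in B)\le C\sigma^{-n}|B|,\qquad
\PP(Z_t\in B,\ X\notin G_a)\le C_\beta\,\sigma^{-n}e^{-\beta a^2/2}|B|.
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $m\ge0$ and let
$E=\{\omega\in G_m\setminus G_{m-1}:Z_t(\omega)\in B\}$. We shall prove that
\begin{equation}\label{eq:shell}
\PP(E)\le C_\beta\,\sigma^{-n}e^{-\beta m^2/2-m}|B|.
\end{equation}
By \eqref{eq:borell}, the sets $G_m\setminus G_{m-1}$ cover $\Omega$ up to a
null set. So \eqref{eq:main} follows by summing \eqref{eq:shell} over $m\ge0$
and over $m>a$ respectively.

\smallskip\noindent
\emph{Step 1: Choice of an interval.}
By Proposition \ref{prop:tail} there is an integer $M\le C(1+m^q)$ such that,
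for each $\omega\in G_m$, the interval $[0,t]$ has a partition into at most $M$
calm intervals. Since $\sigma\le\kappa_T$, we may enlarge $C$ and $M$ so that
\[
r:=\sigma/\sqrt M\le\delta/2 .
\]
Cut $[0,t]$ into deterministic intervals $I_1,\dots,I_M$ with $k(I_j)=r^2$. For
$\omega\in G_m$ the calm partition has at most $M-1$ interior points. Some
$I_j$ has none of them in its interior, and is therefore calm. Consequently
\[
E=\bigcup_{j=1}^ME_j,\qquad
E_j=\{\omega\in E:I_j\text{ is calm for }\bX(\omega)\}.
\]

\smallskip\noindent
\emph{Step 2: Averaging.}
Fix $j$ and let $\ell=\ell_{I_j}$, so that $r\|\ell\|_{\ch_1}\le1$ by Lemma
\ref{lem:CM}(i). Apply \eqref{eq:CM} to $E_j$ with $h=\xi\ell$, and integrate
against $\nu_r(d\xi)$. This gives
\[
\PP(E_j)\le\EE\big[e^{r|N_\ell|}\,\nu_r(S_X)\big],\qquad
S_\omega=\{\xi\in U(0,r):\omega+\xi\ell\in E_j\}.
\]
If $\omega\in G_{m-2}$, then $\omega+\xi\ell\in G_{m-1}$ for $|\xi|\le r$, so
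$S_\omega$ is empty. If $S_\omega$ contains a point $\xi_0$, then Proposition
\ref{prop:volume} applies to $\bx=\bX(\omega+\xi_0\ell)$ with radius $2r$. By
\eqref{eq:shift},
\[
S_\omega-\xi_0\subset\{\xi\in U(0,2r):\Phi(\bx+\xi\ell)\in B\},
\]
and \eqref{eq:vol-upper} yields $\nu_r(S_\omega)\le C2^{nM}r^{-n}|B|$. Hence
\begin{equation}\label{eq:Ej}
\PP(E_j)\le C\,2^{nM}r^{-n}|B|\;
\EE\big[e^{r|N_\ell|}\mathbf 1_{\{X\notin G_{m-2}\}}\big].
\end{equation}

\smallskip\noindent
\emph{Step 3: Summation.}
The components of $rN_\ell$ have variance at most $1$, so each moment of
$e^{r|N_\ell|}$ is bounded by a constant depending only on its order and on
$d$. Also $\PP(X\notin G_{m-2})\le e^{-m^2/2+2m}$, by \eqref{eq:borell} if
$m\ge2$ and trivially otherwise. Put $\theta=(1+\beta)/2$, apply H\"older's
inequality in \eqref{eq:Ej} with exponent $1/\theta$ on the indicator, and sum
over $j$. We obtain
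\[
\PP(E)\le C_\beta\,\sigma^{-n}|B|\;M^{1+n/2}\,2^{nM}\,e^{-\theta m^2/2+2m}.
\]
Since $M\le C(1+m^q)$ with $q<2$, and $\theta>\beta$, this implies
\eqref{eq:shell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By the first bound in \eqref{eq:main}, $Z_t$ has a density
$p_t\le C\sigma^{-n}$. Given $y$, define $a\ge0$ by
$C_*\max(\kappa a,(\kappa a)^q)=\frac12|y-\bar z_t|$. As $2/q=1+1/\rho$, we
have
\[
a^2\ge c\,\psi(|y-\bar z_t|)/\kappa^2 .
\]
It is thus enough to show that $p_t(y)\le C\sigma^{-n}e^{-a^2/4}$. For $a<1$
this is already known. For $a\ge1$ and small $r$, inequality
\eqref{eq:displacement} shows that $Z_t\in U(y,r)$ implies $X\notin G_a$. The
claim follows from \eqref{eq:version} and the second bound in \eqref{eq:main}
with $\beta=1/2$.
\end{proof}

\section{Varadhan estimate}\label{sec:varadhan}

Take $t=T=1$. For $\eps\in(0,1]$, let $Z^\eps_1=\Phi(\eps\bX)$ be the solution
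at time $1$ of \eqref{eq:rde} with $\eps X$ in place of $X$, and let $p_\eps$
be its density. The rate function, denoted by $d^2$ in \cite{GOT}, is
\[
\ci(y)=\inf\big\{\tfrac12\|h\|_\ch^2:\ h\in\ch,\ \Phi(h)=y\big\}.
\]

\subsection{Small noise setting}

The process $\eps X$ satisfies Hypothesis \ref{hyp:X}, with $\sigma$, $\kappa$,
$\ck$ and $G$ all multiplied by $\eps$. Our constants involve $\kappa_T$ only
through an upper bound. Proposition \ref{prop:main} therefore gives, uniformly
in $\eps$,
\begin{equation}\label{eq:main-eps}
p_\eps\le C(\eps\sigma)^{-n},\qquad
\PP(Z^\eps_1\in B,\ X\notin G_{a/\eps})
\le C_\beta(\eps\sigma)^{-n}e^{-\beta a^2/(2\eps^2)}|B|.
\end{equation}
Furthermore, \eqref{eq:shift}, \eqref{eq:lipschitz} and Lemma \ref{lem:CM}(ii)
show that, for $g\in G$ and $\|h\|_\ch\le a$,
\begin{equation}\label{eq:skeleton}
Z_1^\eps(g+h/\eps)=\Phi(\eps\bX(g)+h)\qquad\text{and}\qquad
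|\Phi(\eps\bX(g)+h)-\Phi(h)|\le C_a\eps .
\end{equation}

\subsection{Asymptotic behavior of the density}

\begin{theorem}\label{thm:varadhan}
Assume Hypotheses \ref{hyp:X} and \ref{hyp:elliptic}, and $\sigma_1>0$. Then
\[
\lim_{\eps\downarrow0}\eps^2\log p_\eps(y)=-\ci(y)
\qquad\text{for all }y\in\R^n.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Lower bound.}
We may assume $\ci(y)<\infty$. Fix $h\in\ch$ with $\Phi(h)=y$. In this step
constants may depend on $h$ and on the law of $X$, but not on $\eps$ or on the
point $g\in G$.

Cut $[0,1]$ into finitely many intervals $I$ with
$|I|+\|h\|_{q;I}^q\le\alpha/2$. One of them has $k(I)>0$; fix it and let
$\ell=\ell_I$. For small $\eps$ we have $\|\eps\bX(g)\|_p^p\le\alpha/2$ for all
$g\in G$. By Lemma \ref{lem:count}, $I$ is then calm for $\bx=\eps\bX(g)+h$,
and $[0,1]$ has a partition into at most $M$ calm intervals, where $M$ is a
constant.

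Let $F(\xi)=\Phi(\bx+\xi\ell)$. By \eqref{eq:skeleton}, $|F(0)-y|\le C\eps$. So
there is a constant $L$ with
$U(y,\eps)\subset U(F(0),2^{-M-2}\sqrt\lambda\,L\eps)$. When $L\eps\le\delta$
we can apply \eqref{eq:vol-lower} with $r=L\eps$. Since
$F(\eps\xi)=Z_1^\eps(g+h/\eps+\xi\ell)$, we find, for all $g\in G$ and all
Borel sets $B\subset U(y,\eps)$,
\begin{equation}\label{eq:hit}
\nu_L\big\{\xi:Z_1^\eps(g+h/\eps+\xi\ell)\in B\big\}\ge c\,\eps^{-n}|B|.
\end{equation}

Choose $L'$ so that $G'=G\cap\{|\hat h|+|N_\ell|\le L'\}$ has probability at
least $1/4$. Apply \eqref{eq:CM} to the event $\{Z_1^\eps\in B\}$ with the
shift $h/\eps+\xi\ell$. On $G'$ and for $|\xi|\le L$, the exponent in
\eqref{eq:CM} is at least $-\|h\|_\ch^2/(2\eps^2)-C/\eps$. Restrict the
expectation to $G'$, integrate against $\nu_L(d\xi)$ and use \eqref{eq:hit}.
This gives
\[
\PP(Z_1^\eps\in B)\ge c\,\eps^{-n}|B|
\exp\bigg(-\frac{\|h\|_\ch^2}{2\eps^2}-\frac C\eps\bigg).
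\]
Letting $B$ be a ball shrinking to $y$, we get
$\liminf_{\eps\downarrow0}\eps^2\log p_\eps(y)\ge-\frac12\|h\|_\ch^2$. It
remains to optimize over $h$.

\smallskip\noindent
\emph{Step 2: Upper bound.}
If $\ci(y)=0$, the first bound in \eqref{eq:main-eps} suffices. Otherwise take
$a>0$ with $a^2/2<\ci(y)$, so that $y\notin\Phi(a\ck)$. The ball $a\ck$ is
compact in the uniform norm and bounded in $q$-variation. It is therefore
compact in $\tilde q$-variation for $q<\tilde q<2$. The Young solution map is
continuous in that topology, so $\Phi(a\ck)$ is compact and lies at positive
distance from $y$.

By \eqref{eq:skeleton}, the values of $Z^\eps_1$ on $G_{a/\eps}$ are within
$C_a\eps$ of $\Phi(a\ck)$. Hence, for small $\eps$ and $r$, the event
$Z_1^\eps\in U(y,r)$ implies $X\notin G_{a/\eps}$. Now \eqref{eq:main-eps}
gives
\[
\limsup_{\eps\downarrow0}\eps^2\log p_\eps(y)\le-\beta a^2/2 .
\]
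We conclude by letting $\beta\uparrow1$ and $a^2/2\uparrow\ci(y)$.
\end{proof}

\section{Applications}\label{sec:applications}

Our assumptions are implied by those of \cite{GOT}, so Theorems
\ref{thm:upper} and \ref{thm:varadhan} apply to every process covered there. We
spell out the basic case and add one which is not covered.

\begin{example}
Let $X$ be a fractional Brownian motion with $H\in(1/4,1/2]$. The sign
conditions hold because $s\mapsto s^{2H}$ is concave and increasing. With
$\rho=1/(2H)$ the mixed variation is finite \cite{FGGR}, and by scaling
$\kappa_t$ is a constant multiple of $\sigma_t=t^H$. Thus, uniformly in
$t\in(0,T]$ and $y\in\R^n$,
\[
p_t(y)\le\frac C{t^{nH}}\exp\bigg(
-\frac{\min\big(|y-\bar z_t|^2,|y-\bar z_t|^{1+2H}\big)}{Ct^{2H}}\bigg).
\]
The case $Z=z+X$ shows that the prefactor and the quadratic regime are optimal.
The exponent $1+2H$ at infinity matches the lower tail bound obtained in
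\cite{BGW} under a noncommutativity condition on the vector fields.
\end{example}

\begin{example}
Let $X$ satisfy Hypothesis \ref{hyp:X}, and let $\tau:[0,T]\to[0,T]$ be
continuous and nondecreasing with $\tau(0)=0$. Since $\tau$ maps partitions to
partitions and preserves inclusions, $X\circ\tau$ satisfies Hypothesis
\ref{hyp:X} too. Our theorems apply to it at every time where its variance is
positive. If $\tau$ is constant on some interval, then $X\circ\tau$ has a
vanishing increment, and the non-determinism condition of \cite{GOT} fails.
\end{example}

\end{document}
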